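\documentclass[twocolumn,prl]{revtex4}
\usepackage{hyperref,amsmath}

\begin{document}

\title{Self-absorption correction for fluorescence measurements\\
of x-ray absorption fine-structure in samples of unknown shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Self-absorption damps the extended x-ray absorption fine-structure (EXAFS) measured in fluorescence. Existing corrections start from a model of the sample, usually a flat slab of known thickness and orientation. We show that, for a sample of a single composition, no such model is needed: the smooth background of the spectrum determines the distortion exactly, for any shape, porosity or detector aperture. We derive a closed-form correction with a third-order error bound, and an extension to all orders that converges geometrically at the best possible rate. Neither formula contains a thickness or an angle.
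\end{abstract}

\maketitle

A fluorescence measurement of extended x-ray absorption fine-structure (EXAFS) is faithful as long as the probed volume stays fixed during a scan. In a concentrated material it does not. Each rise in the absorption coefficient shortens the reach of the beam, so the measured oscillations $\chi_{exp}$ are weaker than the true $\chi$. The loss depends on the shape of the sample, which for grains, fragments and uneven films is seldom known.

Early corrections treated mainly thick, flat samples \cite{Goulon,Tan,Troger}. Booth and Bridges \cite{BB} gave a closed formula for a slab of any thickness, with an error of second order in $\chi$. Other work has included the detector aperture \cite{Brewe,Pfalzer}, inverted the slab equation numerically \cite{Carboni,Klementiev}, and treated multilayers \cite{Li} and multi-pixel data \cite{Trevorah}; see Ref.~\cite{ITC} for a review. These corrections share two requirements: the form of the sample must be modeled, and its geometric parameters must be supplied or fitted. Methods that use several angles \cite{Eisebitt} or the inverse yield of a second emission line \cite{Achkar} also rest on the flat-sample formula. Off-resonant spectroscopy avoids the distortion near the edge, but needs an emission spectrometer \cite{HEROS}.

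Here we remove both requirements. Self-absorption is known to alter the post-edge trend of a spectrum, and Trevorah {\it et al.} \cite{Trevorah} account for that trend with a planar model. We use the trend to replace the model. We first show that it fixes the relation between $\chi$ and $\chi_{exp}$ exactly, and then invert that relation with error bounds valid for every shape. The only inputs besides the spectrum are the smooth tabulated absorption coefficients and the relative energy response of the flux monitor.

Consider a sample of one composition, with any shape and any variation of density. Label the incident rays by their transverse position ${\bf r}$, with a fixed, normalized beam profile $P({\bf r})$. Let $y$ be the density-weighted path from the entrance of a ray to the point of absorption, $\ell({\bf r})$ the whole path through the sample, and $z$ the path of the fluorescence photon on its way out. As in Ref.~\cite{BB}, photons travel in straight lines and are attenuated exponentially. The total coefficient is $\mu_T$ at the incident energy $E$ and $\mu_f$ at the fluorescence energy, and the edge of interest contributes $\mu_a<\mu_T$. We take the fluorescence efficiency $\epsilon_a$ to be independent of $E$. A distant detector of solid angle $\Omega$ then receives
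\[
I_f=I_0\epsilon_a\mu_a\int\! d^2r\,P\int_0^{\ell}\! dy\,e^{-\mu_Ty}\int_\Omega\! d\Omega\,e^{-\mu_fz}.
\]
Doing the $y$ integral last gives
\begin{equation}
I_f=I_0\,\mu_aL(\mu_T),\quad L(\mu)=\int_0^\infty\! e^{-\mu y}w(y)\,dy,
\label{yield}
\end{equation}
where
\[
w(y)=\epsilon_a\int_{\ell({\bf r})>y}\! d^2r\,P\int_\Omega\! d\Omega\,e^{-\mu_fz}.
\]
All of the geometry is in $w$, which is non-negative, bounded and independent of $E$.

Let bars denote values at $\chi=0$, so that $\mu_a=(1+\chi)\bar\mu_a$, $\mu_T=\bar\mu_T+\chi\bar\mu_a$ and $I_f=(1+\chi_{exp})\bar I_f$. With $R\equiv1/L$, Eq.~\ref{yield} becomes
\begin{equation}
1+\chi_{exp}=G(\chi)\equiv\frac{(1+\chi)\,R(\bar\mu_T)}{R(\bar\mu_T+\chi\bar\mu_a)}.
\label{exact}
\end{equation}
The function $R$ does not distinguish a change in $\mu_T$ caused by fine structure from one caused by moving to another energy $E'$. It can therefore be read from the background:
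\begin{equation}
R\big(\bar\mu_T(E')\big)=\frac{I_0(E')\,\bar\mu_a(E')}{\bar I_f(E')}.
\label{calib}
\end{equation}
Since $\bar\mu_T$ falls roughly as $E^{-2.7}$, a scan to 20\% above the edge covers about 0.6 to 1 times its value at the edge. In that range $R$ is measured directly. Because $L$ is analytic for ${\rm Re}\,\mu>0$, its values on any interval determine it for all $\mu>0$. {\it The background thus determines $G$ exactly, whatever the shape of the sample.} The density and the absolute scale of the cross sections are not needed, as a common factor in the coefficients only rescales $y$.

To obtain a unique $\chi$ we want $G$ to be increasing. Now $G\propto(\mu_a/\mu_T)\,\mu_TL(\mu_T)$, and the first factor increases strictly with $\chi$. It is enough that $\mu L(\mu)$ never decrease, which is so in two broad cases.

First, call a sample {\it front-viewed} if $w$ is non-increasing. This holds whenever $z$ does not decrease along an incident ray. One example is any sample in backscattering, where $z=y$. Another is a compact sample seen through a flat or corrugated surface, each element of which faces both the beam and the detector. There $dz/dy=\sin\phi/\sin\theta\equiv g>0$, where $\phi$ and $\theta$ are the angles that the incoming and outgoing directions make with the surface at the exit point. A non-increasing $w$ is a superposition of steps of lengths $t\le\infty$ with positive weights $d\nu(t)$, so
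\begin{equation}
\mu L(\mu)=\int(1-e^{-\mu t})\,d\nu(t),
\label{steps}
\end{equation}
which is non-decreasing.

Second, take compact, randomly oriented convex grains that do not shade one another, in a uniform beam, with a circular detector at $90^\circ$. A half turn about the detector axis gives an equally likely orientation. In the frame of the grain it reverses the beam and preserves the set of exit directions. Each chord therefore contributes $D(y)+D(\ell-y)$ to $w$, where $D=\int d\Omega\,e^{-\mu_fz}$. In a convex body $z$ is a concave function of position, so $D$ is convex, and the symmetric sum does not increase toward the midpoint. It is then a positive superposition of functions equal to one on $[0,t]$ and $[t',\ell]$ and zero between, with $t'=\ell-t\ge t$. Each of these has $\mu L=(1-e^{-\mu t})(1+e^{-\mu t'})$, and
\[
\frac{d\ln(\mu L)}{d\mu}=\frac{t}{e^{\mu t}-1}-\frac{t'}{e^{\mu t'}+1}>0,
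\]
because $t/(e^{\mu t}-1)$ decreases with $t$.

In other arrangements one should inspect the measured $G$, since some condition is necessary. A foil viewed from directly behind has $I_f\propto\mu_a(e^{-\mu_f\ell}-e^{-\mu_T\ell})/(\mu_T-\mu_f)$. If $\mu_f>\mu_T-\mu_a$, this rises from zero and approaches its large-$\mu_a$ limit from above, so two values of $\chi$ can give the same signal.

Nothing has been approximated so far. For a working formula, we use Eq.~\ref{calib} at only $n=2$ or 3 points $\mu_j=\bar\mu_T(E_j)$, and replace $R$ by the polynomial $Q$ of degree $n-1$ through them. To bound the error, let $w^*$ be the smallest non-increasing function with $w^*\ge w$, let $L^*$ be its transform, and put $\kappa=L^*/L$. Front-viewed samples have $\kappa=1$. For any sample, setting $\mu_f=0$ turns $w$ into a larger, non-increasing function. Hence
\[
1\le\kappa\le1/P_{esc},
\]
where $P_{esc}$ is the fraction of the photons emitted toward the detector that escape the sample.

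Let $\langle\cdots\rangle$ be the average with weight $e^{-\mu y}w/L$. Then $R'/R=\langle y\rangle$, the analog of the absorption-weighted path length of crystallography \cite{Maslen}. Define
\[
a_k=\frac{\mu^k\langle y^k\rangle}{k!},\qquad c_k=\frac{\mu^kR^{(k)}}{k!\,R}.
\]
Taking the reciprocal of the series $L(\mu+u\mu)/L(\mu)=\sum_k a_k(-u)^k$ gives
\[
c_1=a_1,\quad c_2=a_1^2-a_2,\quad c_3=a_1^3-2a_1a_2+a_3.
\]
For a front-viewed sample, integration over each step in Eq.~\ref{steps} yields
\begin{equation}
a_k=1-p_1-\cdots-p_k,
\label{ak}
\end{equation}
where $p_m$ is the mean of $x^m/[m!\,(e^x-1)]$, with $x=\mu t$ and weight proportional to $(1-e^{-x})\,d\nu$. In particular $a_k\le1$. Applying this to $w^*\ge w$ shows that $a_k\le\kappa$ for every sample. The Schwarz inequality gives $a_1^2\le2a_2$ and $2a_2^2\le3a_1a_3$. Therefore $|c_2|\le a_2$ and
\[
a_3\ge c_3\ge a_1^3-\sqrt{6a_1^3a_3}+a_3\ge-a_3/2,
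\]
so that $|c_2|,|c_3|\le\kappa$ for any shape.

Front-viewed samples obey much tighter bounds. Writing $p=p_1$ and using Eq.~\ref{ak},
\begin{eqnarray*}
c_2&=&p_2-p(1-p),\\
c_3&=&p^2(1-p)+(1-2p)p_2-p_3.
\end{eqnarray*}
We need three facts. The Schwarz inequality gives $p_2^2\le\frac32p\,p_3$. The Planck functions $x^3/(e^x-1)$ and $x^4/(e^x-1)$ have maxima 1.42 and 4.78, so $p_3,p_4<\frac14$. Finally, $x^2(x-6)^2\ge0$ gives $p_3\le p_2+p_4/3$, whence $p_3-p_2<\frac1{12}$ and $2p_3\le p_2+p_3+p_4\le a_1$.

If $p\ge\frac12$, then $a_1\le\frac12$. Using $p_2\le a_1-p_3$,
\begin{eqnarray*}
c_2&\le&a_1^2\le\tfrac14,\qquad c_3\le p^2(1-p)\le\tfrac4{27},\\
c_3&\ge&a_1^3-2a_1p_3\ge a_1^3-a_1^2\ge-\tfrac18.
\end{eqnarray*}
If $p<\frac12$, the first fact gives $(1-2p)p_2-p_3\le\frac38p(1-2p)^2$ on maximizing over $p_3$. Then
\begin{eqnarray*}
c_2&\le&\sqrt{3p/8}-p/2\le\tfrac3{16},\\
c_3&\le&\tfrac38p-\tfrac12p^2+\tfrac12p^3\le\tfrac18,\\
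-c_3&=&(1-2p)(p_3-p_2)+2p\,p_3-p^2(1-p)\\
&\le&\tfrac1{12}+\tfrac13p-p^2+p^3\le\tfrac18,
\end{eqnarray*}
since both cubics increase with $p$. As $c_2\ge-\frac14$ always, we conclude that
\begin{equation}
|c_2|\le\tfrac14,\qquad|c_3|\le\tfrac4{27}.
\label{sharp}
\end{equation}
Neither constant can be lowered. A mixture of opaque pieces and very fine dust, at $g\to0$, has $p_2=p_3=0$ and reaches them at $p=\frac12$ and $p=\frac23$.

By the Hermite-Genocchi formula \cite{deBoor}, $R(\mu)-Q(\mu)$ equals $\prod_j(\mu-\mu_j)$ times an average of $R^{(n)}(\xi)/n!$. The average runs over the interval spanned by $\mu$ and the $\mu_j$, with a positive weight that depends only on these points. Let $\mu_+$ be the top of this interval and $\hat\kappa$ the largest $\kappa$ on it. The averaged quantity is at most $|c_n(\xi)|\,\mu_+R(\mu_+)\,\xi^{-n-1}$ in magnitude. The same formula applied to the function $1/\mu$ shows that $\xi^{-n-1}$ averages to $1/(\mu\mu_1\cdots\mu_n)$. Also, $c_1\le\hat\kappa$ implies $R(\mu_+)\le(\mu_+/\mu)^{\hat\kappa}R(\mu)$. Together these give
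\begin{equation}
\left|\frac QR-1\right|\le\eta\equiv K_n\left(\frac{\mu_+}{\mu}\right)^{1+\hat\kappa}\prod_{j=1}^n\left|1-\frac\mu{\mu_j}\right|.
\label{eta}
\end{equation}
Here $K_2=\frac14$ and $K_3=\frac4{27}$ for front-viewed samples, and $K_n=\hat\kappa$ for all others. The points may coincide, in which case $Q$ matches derivatives of the background. If they all lie at $\bar\mu_T$, the product is $|f\chi|^n$, with $f\equiv\bar\mu_a/\bar\mu_T$.

Now take one of the $E_j$ at the energy being corrected. (Alternatively, form $\chi_{exp}$ with the background $I_0\bar\mu_a/Q(\bar\mu_T)$, which puts $Q$ in the numerator of Eq.~\ref{exact} and changes nothing below.) Define
\[
S=\frac{\bar\mu_aQ'(\bar\mu_T)}{Q(\bar\mu_T)},\qquad C=\frac{\bar\mu_a^2Q''(\bar\mu_T)}{2Q(\bar\mu_T)}.
\]
With $Q$ in place of $R$, Eq.~\ref{exact} reads $1+\chi=(1+\chi_{exp})(1+S\chi+C\chi^2)$. For $S<1$, the root that vanishes with $\chi_{exp}$ is the corrected fine structure:
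\begin{widetext}
\begin{equation}
\tilde\chi=\frac{2\chi_{exp}}{1-S(1+\chi_{exp})+\sqrt{[1-S(1+\chi_{exp})]^2-4C\chi_{exp}(1+\chi_{exp})}}.
\label{main}
\end{equation}
\end{widetext}
By construction $G(\tilde\chi)/G(\chi)=Q/R$, evaluated at $\mu=\bar\mu_T+\tilde\chi\bar\mu_a$. Since $d\ln G/d\ln(1+\chi)=1-\mu_a\langle y\rangle$, a real root $\tilde\chi>-1$ with $\eta<1$ satisfies
\begin{equation}
\left|\ln\frac{1+\tilde\chi}{1+\chi}\right|\le\frac{-\ln(1-\eta)}{1-S_{max}},
\label{chierr}
\end{equation}
provided that $S_{max}$, the largest $\mu_a\langle y\rangle$ between $\chi$ and $\tilde\chi$, is below one. This proviso is automatic in the two cases where uniqueness was proved, because there $\mu_a\langle y\rangle\le\mu_a/\mu_T$.

The known limits follow at once. For a very thin sample $R$ is constant and $\tilde\chi=\chi_{exp}$. For $n=2$ we have $C=0$ and
\[
\tilde\chi=\frac{\chi_{exp}}{1-S-S\chi_{exp}},
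\]
where, for coincident points,
\begin{equation}
S=\frac f\beta\,\frac{d\ln(\bar I_f/I_0\bar\mu_a)}{d\ln E},\qquad\beta\equiv-\frac{d\ln\bar\mu_T}{d\ln E}.
\label{slope}
\end{equation}
This has the form of the thick-limit correction of Ref.~\cite{BB}. That form therefore holds for any shape, up to a second-order error, once its coefficient is taken from the post-edge slope.

For a slab of known thickness $d$ and a small detector, $S$ and $C$ can instead be calculated. With $\alpha=\bar\mu_T+g\mu_f$, $x=\alpha d/\sin\phi$ and $p=x/(e^x-1)$,
\[
S=\frac{\bar\mu_a}\alpha(1-p),\qquad C=\frac{\bar\mu_a^2}{\alpha^2}\,p\left(\frac x2-1+p\right).
\]
Here $L$ is a single step of Eq.~\ref{steps} in the variable $\mu+g\mu_f$, so for $\chi>0$ we may take $\eta=\frac4{27}(\chi\bar\mu_a/\alpha)^3$. For the YBa$_2$Cu$_3$O$_7$ test case of Ref.~\cite{BB}, with $\phi+\theta=90^\circ$ and hence $\chi\bar\mu_a/\alpha=0.33$, the error in the modeled yield is below 0.54\% at every thickness. The maximum quoted there is 2.7\%.

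A strong white line may need more than three points. For any number of distinct $\mu_j$, let
\[
H(s)=\prod_{j=1}^nH_j(s),\qquad H_j(s)=\frac{\mu_j-s}{\mu_j+s}.
\]
Such Blaschke products are a standard tool in approximation by exponentials \cite{Borwein}. Since $H(\mu)H(-\mu)=1$, partial fractions give
\begin{equation}
\frac{H(\mu)H(s)}{s+\mu}=\frac1{s+\mu}-\sum_j\frac{b_j}{s+\mu_j},
\label{pf}
\end{equation}
with
\[
b_j=\frac{2\mu_j}{\mu+\mu_j}\prod_{k\ne j}\frac{(\mu_k-\mu)(\mu_k+\mu_j)}{(\mu_k+\mu)(\mu_k-\mu_j)}.
\]
Write $H(s)=(-1)^n+\int_0^\infty h(t)e^{-st}dt$. We need the estimate $\int|h|\,dt\le2n$, a case of a known bound on impulse responses \cite{Boyd} that has a short direct proof. Changing one factor of $H$ at a time,
\[
\frac{H(s)-H(s')}{s'-s}=\sum_{k=1}^nU_k(s)V_k(s'),
\]
where $U_k(s)$ and $V_k(s)$ are $\sqrt{2\mu_k}/(s+\mu_k)$ times $\prod_{j<k}H_j(s)$ and $\prod_{j>k}H_j(s)$, respectively. The left side is the double Laplace transform of $h(t+t')$. Thus $h(2t)=\sum_ku_k(t)v_k(t)$, where $u_k$ and $v_k$ are the inverse transforms of $U_k$ and $V_k$. As $|H_j|=1$ on the imaginary axis, Parseval's theorem gives $\int u_k^2=\int v_k^2=1$, and the Schwarz inequality proves the estimate.

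The inverse transform of Eq.~\ref{pf} is
\begin{multline*}
e^{-\mu y}-\sum_jb_je^{-\mu_jy}\\
=H(\mu)\Big[(-1)^ne^{-\mu y}+\int_0^yh(t)e^{-\mu(y-t)}dt\Big].
\end{multline*}
Multiply by $w(y)$ and integrate. Because $w(y+t)\le w^*(y)$, the bracket contributes at most $L+2nL^*$ in magnitude. The combination of background values
\begin{equation}
L_n(\mu)=\sum_{j=1}^nb_j\,\frac{\bar I_f(E_j)}{I_0(E_j)\,\bar\mu_a(E_j)}
\label{Ln}
\end{equation}
therefore obeys, {\it for every shape and every $\mu>0$,}
\begin{equation}
\left|\frac{L_n}L-1\right|\le(1+2n\kappa)\prod_{j=1}^n\frac{|\mu-\mu_j|}{\mu+\mu_j}.
\label{upper}
\end{equation}
For points in a fixed scan range each factor is at most some $q<1$, so the convergence is geometric. For the 20\% scan mentioned above, $q=0.54$ even when $\mu$ is twice the background value at the edge. The correction consists of solving $I_f=I_0\mu_aL_n(\mu_T)$ for $\chi$. Eq.~\ref{chierr} holds for the solution, with the right side of Eq.~\ref{upper} as $\eta$.

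No other use of the same $n$ values converges at a better geometric rate. Split $h=h_+-h_-$ into positive and negative parts, and define two samples through Eq.~\ref{steps}:
\begin{eqnarray*}
sL_A(s)&=&1+\int(1-e^{-st})\,h_-(t)\,dt,\\
sL_B(s)&=&\int(1-e^{-st})\,h_+(t)\,dt.
\end{eqnarray*}
Up to a common scale these are foils of uneven thickness at $g\to0$, the first with an opaque patch. (For $g>0$, add $g\mu_f$ to $s$, $\mu$ and every $\mu_j$, and take the limit at the end.) Since $H(0)=1$, we have $s(L_A-L_B)=H(s)$. The two samples thus agree at every $\mu_j$, while $\mu(L_A+L_B)\le1+2n$. Any estimate of $L(\mu)$ has, for one of them, a relative error of at least
\begin{equation}
\frac{|L_A-L_B|}{L_A+L_B}\ge\frac1{1+2n}\prod_{j=1}^n\frac{|\mu-\mu_j|}{\mu+\mu_j}.
\label{lower}
\end{equation}
For front-viewed samples, Eq.~\ref{Ln} is therefore within a factor $(1+2n)^2$ of the best possible worst-case error. The lower bound also applies to $1+\chi$. Indeed, as $L$ decreases with $\mu$, the brighter sample reproduces the yield of the dimmer one only if its $\mu_a$ is reduced by at least the ratio of the two $L$'s.

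Errors in the background must be added to these bounds. Relative errors up to $\varepsilon$ add at most $\varepsilon\sum_j|b_j|L(\mu_j)/L(\mu)$ to Eq.~\ref{upper}. For points evenly spaced over a width $W$, the largest being $\mu_1$, we have $\prod_{k\ne j}|\mu_k-\mu_j|=(j-1)!\,(n-j)!\,[W/(n-1)]^{n-1}$. With $m!\ge(m/e)^m$, this gives
\[
\sum_j|b_j|\le2\,(4eq\mu_1/W)^{n-1}.
\]
Taking $n$ to be a small multiple of $\ln(1/\varepsilon)$ makes the total error vanish as a positive power of $\varepsilon$. A power law is what one should expect when extrapolating such functions \cite{Brown}, and it favors small $n$ for real data. When $\mu_T$ lies inside the scanned range, Eq.~\ref{calib} can be used directly and no extrapolation is involved.

A smooth drift in normalization is likely to matter more. By Eq.~\ref{slope}, a spurious factor $E^\delta$ changes a small $\tilde\chi$ by the fraction $f\delta/[\beta(1-S)]$, to first order in $\delta$. For $f=0.86$, $\beta=2.7$ and $S=0.5$, a 1\% drift over a 20\% scan costs about 3\% in amplitude. The normalization can be measured with a very thin reference sample of the same element, for which $L$ is constant.

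We illustrate Eq.~\ref{main} with two samples whose yields are known in closed form. Take $\bar\mu_T=0.25$, $\bar\mu_a=0.20$ and $\mu_f=0.05\ \mu{\rm m}^{-1}$, which are close to the values for copper, with $\phi=\theta=45^\circ$ and $\chi=0.1$. Put $x=(\mu+\mu_f)\times10\ \mu$m. The first sample is a 7.07 $\mu$m foil that covers only half of the beam, so $R\propto x/(1-e^{-x})$. The second consists of thick flakes and fine dust that contribute equally to the background, so $R\propto x/(x+3)$. We use the three points $\mu_j=0.25$, 0.20 and $0.15\ \mu{\rm m}^{-1}$, which span about 2 keV above the Cu $K$ edge. They give $(S,C)=(0.564,\,0.0585)$ and $(0.327,\,-0.145)$.

\begin{table}[t]
\caption{Values obtained for a true $\chi=0.1$ by evaluating the closed formulas in the text. These are not measurements.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Partial foil & Flakes and dust\\
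\hline
Uncorrected & 0.041 & 0.066\\
Thick-limit correction & 0.134 & 0.227\\
Eq.~\ref{main}, separated points & 0.1009 & 0.0985\\
Eq.~\ref{main}, coincident points & 0.1000 & 0.0999
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} shows that $\chi$ is recovered to within 2\% in both cases, with no geometric input. For the foil, the worst-case bound of Eq.~\ref{chierr} is about $\pm0.009$ with separated points and $\pm0.0002$ with coincident ones. By comparison, an exact inversion of the uniform-slab equation, given the correct angles and the correct thickness averaged over the beam, returns 0.068. The second sample has $C<0$, which the slab formula cannot give for any thickness.

The single composition is a real restriction. A uniform window can be divided out, but an unknown amount of absorbing binder cannot. For several phases with a common $\chi$, differentiating the yield gives $\chi_{exp}=(1-S)\chi$ to first order, with $S=\langle\int\bar\mu_a\,dy\rangle$ along the incoming path. The logarithmic slope in Eq.~\ref{slope} equals $\langle\int\beta\bar\mu_T\,dy\rangle$. The smallest and largest $f/\beta$ among the phases then give only lower and upper limits on $S$.

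The method does carry over to a non-resonant emission line, if secondary excitation of that line is negligible. In Eq.~\ref{yield} the prefactor $\mu_a$ becomes a smooth coefficient, and the background again calibrates $L$. Since $L$ is strictly decreasing, $\mu_T$ is then unique in every geometry. This extends the inverse partial fluorescence yield \cite{Achkar}, which is the case of linear $R$, to samples of any shape.

To summarize, the background of a fluorescence spectrum from a sample of one composition determines its self-absorption exactly. Three background values give the closed correction of Eq.~\ref{main}, with a third-order error, and further values give the nearly optimal Eq.~\ref{Ln}. Knowledge of the geometry is exchanged for a longer scan with accurate normalization. The results are analytical, and a test against transmission data remains to be made.

\begin{thebibliography}{99}

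\bibitem{Goulon} J. Goulon, C. Goulon-Ginet, R. Cortes, and J. M. Dubois, J. Physique {\bf 43}, 539 (1982).

\bibitem{Tan} Z. Tan, J. I. Budnick, and S. M. Heald, Rev. Sci. Instrum. {\bf 60}, 1021 (1989).

\bibitem{Troger} L. Tr\"oger {\it et al.}, Phys. Rev. B {\bf 46}, 3283 (1992).

\bibitem{BB} C. H. Booth and F. Bridges, Phys. Scr. {\bf T115}, 202 (2005); arXiv:cond-mat/0306252.

\bibitem{Brewe} D. L. Brewe, D. M. Pease, and J. I. Budnick, Phys. Rev. B {\bf 50}, 9025 (1994).

\bibitem{Pfalzer} P. Pfalzer {\it et al.}, Phys. Rev. B {\bf 60}, 9335 (1999).

\bibitem{Carboni} R. Carboni, S. Giovannini, G. Antonioli, and F. Boscherini, Phys. Scr. {\bf T115}, 986 (2005).

\bibitem{Klementiev} K. Klementiev, {\it The history of self-absorption correction} (2012), \url{https://parseq-xas.readthedocs.io/en/latest/self-absorption.html}.

\bibitem{Li} W.-B. Li {\it et al.}, J. Synchrotron Rad. {\bf 21}, 561 (2014).

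\bibitem{Trevorah} R. M. Trevorah, C. T. Chantler, and M. J. Schalken, IUCrJ {\bf 6}, 586 (2019).

\bibitem{ITC} F. Bridges and C. H. Booth, in {\it International Tables for Crystallography}, Vol. I (2024), ch. 3.44, p. 564.

\bibitem{Eisebitt} S. Eisebitt, T. B\"oske, J.-E. Rubensson, and W. Eberhardt, Phys. Rev. B {\bf 47}, 14103 (1993).

\bibitem{Achkar} A. J. Achkar {\it et al.}, Phys. Rev. B {\bf 83}, 081106 (2011); A. J. Achkar {\it et al.}, arXiv:1104.0259.

\bibitem{HEROS} W. B{\l}achucki {\it et al.}, Phys. Rev. Lett. {\bf 112}, 173003 (2014).

\bibitem{Maslen} E. N. Maslen, in {\it International Tables for Crystallography}, Vol. C (2006), ch. 6.3, p. 599.

\bibitem{deBoor} C. de Boor, Surv. Approx. Theory {\bf 1}, 46 (2005).

\bibitem{Borwein} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, New York, 1995).

\bibitem{Boyd} S. Boyd and J. Doyle, Syst. Control Lett. {\bf 9}, 1 (1987).

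\bibitem{Brown} H. J. Brown and Y. Grabovsky, arXiv:2401.15178.

\end{thebibliography}

\end{document}
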